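# A finite–tame–wild trichotomy for stable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chindris proved that the rational weights of an acyclic quiver with finitely many stable representations are covered by the cluster fan. For any finite-dimensional algebra over an algebraically closed field, we extend the $g$-fan to a canonical smooth fan containing every rational weight, and we determine how many stable modules each of its cones has. Either there are finitely many, or all but finitely many lie on finitely many rational curves, or the dimensions of their moduli spaces grow quadratically. These cases occur exactly when the weight is rigid, tame but not rigid, and wild. In particular, an algebra is $E$-tame if and only if all its moduli spaces of stable modules have dimension at most one.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic, and let $A$ be a finite-dimensional $k$-algebra with $n$ simple modules. Modules are finite-dimensional left modules unless stated otherwise, and are counted up to isomorphism.

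A *weight* is a homomorphism $\theta:K_0(\operatorname{mod}A)\to\mathbb R$. We identify integral weights with $K_0(\operatorname{proj}A)$ by $[P]\mapsto\dim\operatorname{Hom}_A(P,-)$. Put
$$\overline{\mathcal T}_\theta=\{M:\theta(N)\ge0\text{ for all quotients }N\text{ of }M\},\qquad \overline{\mathcal F}_\theta=\{M:\theta(N)\le0\text{ for all }N\subseteq M\}.$$
Their intersection $\mathcal W_\theta$ is the abelian category of $\theta$-semistable modules. Its simple objects are the $\theta$-stable modules. Two weights are *TF equivalent* if they have the same $\overline{\mathcal T}$ and $\overline{\mathcal F}$. Let $\mu_\theta(d)$ be the largest dimension of one of King's moduli spaces [K] of $\theta$-stable modules of dimension at most $d$.

Write an integral weight as $\theta=[P_0]-[P_1]$, where $P_0,P_1$ have no common summand, and put $\operatorname{Pres}(\theta)=\operatorname{Hom}_A(P_1,P_0)$. For two-term complexes $f,g$ of projectives, let $E(f,g)=\operatorname{Hom}_{K^b(\operatorname{proj}A)}(f,g[1])$. The weight $\theta$ is

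- *rigid* if it is the class of some $f$ with $E(f,f)=0$, that is, if it lies in the $g$-fan;
- *tame* if $E(f,g)=0$ for some $f,g\in\operatorname{Pres}(\theta)$;
- *wild* if it is not tame.

Rigid weights are tame. The algebra is *$E$-tame* if all its integral weights are tame.

### Previous results

For an acyclic quiver in characteristic zero, Chindris [C, Theorem 1.1] proved that a rational weight has finitely many stable modules exactly when it lies in the cluster fan. In weight coordinates this is the $g$-fan. The strongest results I know for general $A$ are the following.

- Rigid weights have finitely many stable modules (Brüstle–Smith–Treffinger [BST], Yurikusa [Y]). Asai [A2, Theorem 1.4] proved that an integral $\theta$ is rigid if and only if the torsion class $\overline{\mathcal T}_\theta$ is generated by one module. He deduced that a non-rigid $\theta$ yields an infinite semibrick. I regard the direct extension of Chindris's theorem to all algebras as essentially due to these authors.
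- Mousavand–Paquette [MP, Theorem A] proved that if a non-rigid integral weight exists, then *some* weight has infinitely many stable modules of one dimension. Their construction changes the weight. Pfeifer [P] had treated $E$-tame algebras.
- Asai–Iyama [AI, Theorem 1.3] described the TF classes of lattice points by canonical decompositions when $A$ is hereditary or $E$-tame. Their conjecture for general $A$ [AI, Conjecture 1.2] was disproved by Yan–Zhu [YZ].

Related work includes the description of the stable modules attached to an isotropic Schur root of a quiver [PW], and the heart fan [BPPW], which is another extension of the $g$-fan.

### Results

**Theorem A.** Let $\theta$ be a rational weight, and let $\sigma_\theta$ be the closure of its TF class.

1. The cone $\sigma_\theta$ is generated by a part $\eta_1,\dots,\eta_s$ of a $\mathbb Z$-basis of $K_0(\operatorname{proj}A)$. The TF class of $\theta$ is its relative interior.
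2. The dimension vectors of the $\theta$-stable modules generate the group $\bigcap_i\ker\eta_i\subseteq K_0(\operatorname{mod}A)$.
3. The cones $\sigma_\theta$ form a fan. It contains the $g$-fan, and its support contains every rational weight.

**Theorem B.** Let $\theta$ be an integral weight. Then $\theta$ is rigid (respectively tame) if and only if all of $\eta_1,\dots,\eta_s$ are. Exactly one of the following holds.

**(I)** $\theta$ is rigid, and there are exactly $n-s$ $\theta$-stable modules.

**(II)** $\theta$ is tame and not rigid. Let $r\ge1$ be the number of non-rigid $\eta_i$. There are rings $R_i=k[t,h_i^{-1}]$ with $0\neq h_i\in k[t]$, and $A\otimes R_i$-modules $M_i$ free of finite rank over $R_i$, for $1\le i\le r$, with the following property. The fibres
$$M_i/(t-\lambda)M_i\qquad(1\le i\le r,\ \lambda\in k,\ h_i(\lambda)\ne0)$$
are $\theta$-stable and pairwise non-isomorphic, and they include all but finitely many $\theta$-stable modules.

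**(III)** $\theta$ is wild, and there is $\delta\ge1$ such that
$$\mu_\theta(m\delta)\ge m(m+3)/2\qquad\text{for all }m\ge1.$$

In (II), "all but finitely many" refers to all dimensions together. The order of growth in (III) is optimal, since the variety of $d$-dimensional modules has dimension $O(d^2)$.

**Corollary C.** Let $\theta$ be an integral weight.

1. If $\theta$ is not rigid, then $\theta$ itself has infinitely many stable modules of one dimension.
2. The following are equivalent: $\theta$ is tame; the $\theta$-stable modules have bounded dimension; all moduli spaces of $\theta$-stable modules have dimension at most one. In particular, positive multiples of wild weights are wild.
3. $A$ is $E$-tame if and only if all its moduli spaces of stable modules have dimension at most one. Otherwise these dimensions are unbounded for a single weight.
4. If $\theta$ is tame, the distinct summands of its canonical decomposition are $\eta_1,\dots,\eta_s$. Thus the Asai–Iyama conjecture holds for every tame weight of every algebra.

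Separating (I) from the other two cases recovers Chindris's theorem. To my knowledge, Theorem A for arbitrary algebras, cases (II) and (III), and Corollary C are new. We do not settle Demonet's conjecture that every brick-infinite algebra has a non-rigid lattice point.

The proof attaches a division algebra $D_i$ to each $\eta_i$. It plays the role of a function field, and the stable modules play the role of points. The three cases are that all $D_i$ equal $k$, that all are $k$ or $k(t)$ with $k(t)$ occurring, and that some $D_i$ is noncommutative.

## 2. Notation and cited results

Rescaling a rational weight changes none of the categories above. So fix an integral $\theta$ and drop it from the notation. Strict inequalities on nonzero quotients and submodules define classes $\mathcal T\subseteq\overline{\mathcal T}$ and $\mathcal F\subseteq\overline{\mathcal F}$. Both $(\mathcal T,\overline{\mathcal F})$ and $(\overline{\mathcal T},\mathcal F)$ are torsion pairs [AI, §2.2].

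A *presentation* over a field $K\supseteq k$ is an element $f\in\operatorname{Hom}_A(P_1,P_0)\otimes_kK$, for any $P_0,P_1\in\operatorname{proj}A$. Its weight is $[P_0]-[P_1]$. Write $P^*=\operatorname{Hom}_A(P,A)$, and let
$$f^*=(P_0^*\otimes_kK\to P_1^*\otimes_kK)$$
be the dual complex of right $A$-modules, in degrees $0,1$. For a module $M$, the differential of $f^*\otimes_AM$ is
$$M(f):\operatorname{Hom}_A(P_0,M)\otimes_kK\to\operatorname{Hom}_A(P_1,M)\otimes_kK.$$

If $f$ has weight $l\theta$ with $l\geq1$, put $\mathcal W_f=\{M:M(f)\text{ is invertible}\}$. Injectivity passes to submodules, so $\mathcal W_f\subseteq\mathcal W$. It is a Serre subcategory of $\mathcal W$, because Schofield's determinant $\det M(f)$ is multiplicative on exact sequences in $\mathcal W$.

Let $f_l$ be the generic point of $\operatorname{Pres}(l\theta)$, defined over its function field $K_l$. The phrase "for divisible $l$" means "for all multiples $l$ of some positive integer". We use two results from the literature.

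**(S)** ([F, Theorem 3.6], [AI, Theorem 4.3].) If $M\in\overline{\mathcal F}$ (respectively $\overline{\mathcal T}$), then $M(f)$ is injective (respectively surjective) for some $l\ge1$ and some $f\in\operatorname{Pres}(l\theta)$. If $\theta$ is tame, one can take $l=1$.

By taking direct sums, the same conclusion holds for $M(f_l)$ for divisible $l$.

**(R)** ([Y], [BST], [A1, Proposition 3.11].) Suppose $f$ is defined over $k$, has weight $\theta$, and $E(f,f)=0$. Then $M(f)$ is injective for all $M\in\overline{\mathcal F}$ and surjective for all $M\in\overline{\mathcal T}$. The relative interiors of the cones of the $g$-fan are TF classes.

We also use the theorems of Tsen and Lüroth, and two theorems on polynomial identities [Ro].

- *Amitsur–Levitzki:* matrices of size at most $N$ over a field satisfy the standard identity $s_{2N}=0$.
- *Posner–Rowen:* a prime PI algebra with centre $Z$ becomes a finite-dimensional central simple algebra over $\operatorname{Frac}Z$ on inverting $Z\setminus\{0\}$.

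## 3. The quotient category and the fan

By [HRS],
$$\mathcal H=\{Y\in\mathsf D^b(\operatorname{mod}A):H^0Y\in\overline{\mathcal F},\ H^1Y\in\mathcal T,\ H^jY=0\text{ for }j\ne0,1\}$$
is the heart of a bounded $t$-structure. Thus $K_0(\mathcal H)=K_0(\operatorname{mod}A)$. The idea of using $\theta$ as a length function on such a heart comes from Asai [A1]. The additive function
$$\operatorname{rk}Y=-\theta(Y)=-\theta(H^0Y)+\theta(H^1Y)$$
takes nonnegative integer values on $\mathcal H$ and vanishes exactly on $\mathcal W$. So $\mathcal W$ is a Serre subcategory of $\mathcal H$, and every object of
$$\mathcal Q=\mathcal H/\mathcal W$$
has finite length. The exact sequence
$$K_0(\mathcal W)\to K_0(\operatorname{mod}A)\to K_0(\mathcal Q)\to0\tag{1}$$
shows that $\mathcal Q$ has finitely many simple objects $L_1,\dots,L_s$. Define integral weights $\eta_i$ and division algebras $D_i$ by
$$\eta_i(Y)=-[Y:L_i]\quad(Y\in\mathcal H),\qquad D_i=\operatorname{End}_{\mathcal Q}(L_i).$$
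Then $\theta=\sum r_i\eta_i$, where $r_i=\operatorname{rk}L_i>0$.

**Proof of Theorem A.** By (1), the $\eta_i$ are part of a basis and assertion 2 holds. Put $\sigma=\sum\mathbb R_{\ge0}\eta_i$. It consists of the weights that vanish on $\mathcal W$ and are nonpositive on $\mathcal H$. Every module in $\overline{\mathcal T}$ has a submodule in $\mathcal T$ with quotient in $\mathcal W$. Hence
$$\sigma=\{\eta:\overline{\mathcal F}\subseteq\overline{\mathcal F}_\eta,\ \overline{\mathcal T}\subseteq\overline{\mathcal T}_\eta\}.\tag{2}$$
In particular, $\sigma$ is a union of TF classes.

Let $\eta=\sum b_i\eta_i\in\sigma$. For a module $M$, let $M'$ be its largest submodule in $\mathcal T$ and $M''$ its largest quotient in $\mathcal F$. Then
$$M\in\overline{\mathcal F}_\eta\iff\eta(M')=0,\qquad M\in\overline{\mathcal T}_\eta\iff\eta(M'')=0.$$
Indeed, $M'\in\overline{\mathcal T}_\eta$ and $M/M'\in\overline{\mathcal F}_\eta$ by (2). So $M\in\overline{\mathcal F}_\eta$ exactly when $M'\in\mathcal W_\eta$, which means $\eta(M')=0$. The other equivalence is dual.

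Since $M'[-1]$ and $M''$ lie in $\mathcal H$, these conditions depend only on the set $\{i:b_i>0\}$. Conversely, the TF class of $\eta$ determines this set, because $b_i=-\eta(L_i)$ vanishes exactly when $H^0L_i$ and $H^1L_i$ lie in $\mathcal W_\eta$.

Thus the TF classes in $\sigma$ are the relative interiors of its faces. It follows that $\sigma=\sigma_\theta$, and that every face is $\sigma_\eta$ for some integral $\eta$. The intersection of two such cones is a convex union of faces of each, so it is a face of each. The resulting fan contains the $g$-fan by (R). ∎

## 4. The division algebras

### Divisors

The group $K_0(\mathcal W)$ is free on the stable modules. For a morphism $a$ of $\mathcal H$ that becomes invertible in $\mathcal Q$, put
$$\operatorname{div}a=[\operatorname{coker}a]-[\ker a]\in K_0(\mathcal W).$$
This is additive under composition. By the calculus of fractions, the rule $\operatorname{div}(ba^{-1})=\operatorname{div}b-\operatorname{div}a$ extends it to all isomorphisms of $\mathcal Q$. Let $\mathrm{Prin}$ be the subgroup generated by all $\operatorname{div}(D_i^\times)$.

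The next lemma is a fragment of Quillen's localization sequence. We give a direct proof.

**Lemma 1.** The map $K_0(\mathcal W)/\mathrm{Prin}\to K_0(\operatorname{mod}A)$ is injective. In particular, its source is finitely generated.

*Proof.* Call $Y\in\mathcal H$ *elementary* if it has length at most one in $\mathcal Q$. For such $Y$, define $\deg Y\in K_0(\mathcal W)/\mathrm{Prin}$ as follows. It is $[Y]$ if $Y\in\mathcal W$. Otherwise it is $\operatorname{div}u$ for an isomorphism $u:L_i\to Y$ in $\mathcal Q$, and this does not depend on $u$.

In a short exact sequence with elementary middle term, one of the outer terms lies in $\mathcal W$. So $\deg$ is additive on such sequences.

Every object of $\mathcal H$ has a finite filtration with elementary factors. The sum of their degrees is unchanged by refinement. By Schreier's theorem it is independent of the filtration. This defines a homomorphism $K_0(\mathcal H)\to K_0(\mathcal W)/\mathrm{Prin}$ that is left inverse to the given map. ∎

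### Evaluation

We may assume $H^0L_i\in\mathcal F$: divide $L_i$ by the largest submodule of $H^0L_i$ in $\overline{\mathcal T}$, which lies in $\mathcal W$. Then $L_i$ has no nonzero subobject in $\mathcal W$.

Fix $L=L_i$ and $D=D_i$. For a Serre subcategory $\mathcal S\subseteq\mathcal W$, it follows that
$$D^{\mathcal S}:=\operatorname{End}_{\mathcal H/\mathcal S}(L)=\varinjlim_{L/L'\in\mathcal S}\operatorname{Hom}_{\mathcal H}(L',L),$$
and that this is a subalgebra of $D$.

A *frame* for $z_1,\dots,z_p\in D$ consists of a subobject $a_0:L'\hookrightarrow L$ with $L/L'\in\mathcal W$, and morphisms $a_j:L'\to L$ with $z_j=a_ja_0^{-1}$. Frames exist. If all $z_j$ lie in $D^{\mathcal S}$, we can take $L/L'\in\mathcal S$.

For $f$ of weight $l\theta$ over $K$, put $\omega_f(Y)=H^1(f^*\otimes_AY)$. Since $f^*\otimes_A-$ kills $\mathcal W_f$, the functor $\omega_f$ factors through $\mathcal H/\mathcal W_f$. Writing $D^f=D^{\mathcal W_f}$, we obtain an algebra homomorphism
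$$D^f\to\operatorname{End}_K\omega_f(L),\qquad z\mapsto z(f).$$
By (S), each $z\in D$ lies in $D^{f_l}$ for divisible $l$. Applying this also to $z^{-1}$ gives
$$z\ne0\ \Longrightarrow\ z(f_l)\text{ is invertible for divisible }l.\tag{3}$$

Given a frame, call $f$ *good* if $L/L'\in\mathcal W_f$ and $f^*\otimes L$ has cohomology only in degree $1$. Direct sums of good presentations are good. The good points form an open subscheme $U_l\subseteq\operatorname{Pres}(l\theta)$. It is nonempty for divisible $l$, by (S) applied to $L/L'$, $H^0L$ and $H^1L$. On $U_l$ the spaces $\omega_f(L)$ form a vector bundle of rank $l\operatorname{rk}L$, and the $z_j(f)$ are endomorphisms of this bundle.

**Lemma 2.** Fix a frame, put $z_0=1$, and let $\alpha_0,\dots,\alpha_p\in M_m(k)$. Let $W(\alpha)$ be the cone of
$$\sum\alpha_j\otimes a_j:(L')^m\to L^m.$$
For good $f$, the complex $f^*\otimes W(\alpha)$ is acyclic if and only if $\sum\alpha_j\otimes z_j(f)$ is invertible. If this holds for one good $f$, then $W(\alpha)$ is a module in $\mathcal W$ of dimension $m\dim(L/L')$.

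*Proof.* The first assertion follows from the defining triangle.

For any bounded complex $Z$, the complex $f^*\otimes Z$ is a shifted cone of $\operatorname{Hom}(P_0,Z)\otimes K\to\operatorname{Hom}(P_1,Z)\otimes K$. So it is acyclic exactly when all $H^jZ$ lie in $\mathcal W_f$. In that case the $\mathcal H$-cohomology objects of $Z$ lie in $\mathcal W$.

For $Z=W(\alpha)$, these objects are the kernel and cokernel of $\sum\alpha_j\otimes a_j$. The kernel is a subobject of $L^m$ lying in $\mathcal W$, so it is zero. Finally, $[W(\alpha)]=m[L/L']$. ∎

**Lemma 3.** If $x\in D\setminus k$, then for divisible $l$ all eigenvalues of $x(f_l)$ are transcendental over $k$.

*Proof.* Choose a frame for $x$ and a good $k$-point $f$ of weight $l_1\theta$. For $l_1\mid l$, specialize $f_l$ to $f^{\oplus l/l_1}$. This shows that any eigenvalue of $x(f_l)$ lying in $k$ belongs to the finite spectrum of $x(f)$. Now apply (3) to $x-\lambda$ for each $\lambda$ in this spectrum. ∎

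### Centralizers

**Proposition 4.** The centralizer $C$ of any $x\in D\setminus k$ is a commutative field, finite over $k(x)$.

*Proof.* Put $K=k(t)$, and define $\mathcal H_K$ and $\mathcal W_K$ for $A\otimes K$ in the same way. By specializing $t$, the submodules of $M\otimes K$ and of $M$ have the same dimension vectors. So extension of scalars preserves stability and gives an exact functor $\mathcal H\to\mathcal H_K$.

Let $\mathcal C\subseteq\mathcal W_K$ be the Serre subcategory generated by the modules $S\otimes K$ with $S$ stable. Then $D$ acts on $L\otimes K$ in $\mathcal H_K/\mathcal C$.

Choose a frame $a_0,a_1$ for $x$, and let $W$ be the cone of $a_1-ta_0$. Lemma 2 and its proof apply over $K$. For a good $k$-point $f$, the operator $x(f)-t$ is invertible, so $W\in\mathcal W_K$.

We claim that $W\notin\mathcal C$. Otherwise, apply (S) to its finitely many composition factors. For divisible $l$, the map $W(f_l)$ would then be invertible when formed using any $k$-embedding $K\to\overline{K_l}$. By Lemma 3, there is an embedding sending $t$ to an eigenvalue of $x(f_l)$. For this embedding $W(f_l)$ is singular by Lemma 2. This proves the claim.

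In $\mathcal H_K/\mathcal C$, the nonzero object $W$ is the cokernel of $x-t$. Hence there is a homomorphism
$$C\to\operatorname{End}_{\mathcal W_K/\mathcal C}(W),\qquad x\mapsto t.$$
It is injective because $C$ is a division ring. The target equals $\operatorname{Hom}_{A\otimes K}(W',W/W'')$, where $W'$ is the smallest subobject with $W/W'\in\mathcal C$ and $W''$ is the largest subobject in $\mathcal C$. So the target is finite-dimensional over $K$.

Therefore $C$ is finite-dimensional over its central subfield $k(x)$. It is commutative by Tsen's theorem. ∎

**Corollary 5.** If $D$ is commutative, it is $k$ or the function field of a curve. If $x,y\in D$ do not commute, the subalgebra they generate is not PI.

*Proof.* The first assertion is immediate. If the subalgebra were PI, its central localization would be a noncommutative division subalgebra of $D$, finite over its centre. That centre cannot be $k$, since $k$ is algebraically closed. It cannot be larger than $k$, by Proposition 4. ∎

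## 5. The commutative case

Let $G=(G^0\to G^1)$ be a complex of projective right $A$-modules, possibly infinitely generated. Call $G$ *adapted* if
$$H^0(G\otimes M)=0\quad(M\in\overline{\mathcal F}),\qquad H^1(G\otimes M)=0\quad(M\in\overline{\mathcal T}).$$
Then $G\otimes Y$ has cohomology only in degree $1$ for $Y\in\mathcal H$, and it is acyclic for $Y\in\mathcal W$. So $\omega_G=H^1(G\otimes-)$ is an exact functor on $\mathcal Q$. Direct sums and summands of adapted complexes are adapted.

A presentation $g$ over $K$, of any weight, is *adapted* if $g^*$ is. Then all of $D_i$ acts on $\omega_g(L_i)$. Taking Euler characteristics gives
$$\text{weight of }g=\sum_i\dim_K\omega_g(L_i)\,\eta_i.\tag{4}$$

**Lemma 6.**

(a) If there is an adapted presentation of weight $\eta$ over some field, then the generic point of $\operatorname{Pres}(\eta)$ is adapted.

(b) If $f,g$ are adapted presentations over $K,K'$, then $E(f,g)=0$ over $\Omega=\operatorname{Frac}(K\otimes_kK')$.

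Consequently the weight of an adapted presentation is tame. It is rigid if the presentation is defined over $k$.

*Proof.* (a) Each condition in the definition is an open rank condition defined over $k$. So adaptedness passes to the generic point of the ambient space $\operatorname{Hom}(P_1\oplus P,P_0\oplus P)$, where $P_0,P_1$ have no common summand. At that point the component $P\to P$ is invertible and can be split off. This leaves an adapted point of $\operatorname{Pres}(\eta)$. Pass to the generic point again.

(b) Let $\nu$ be the Nakayama functor and $N=\ker\nu f$. For a module $M$, the space $\operatorname{Hom}_A(M,N)$ is $K$-dual to $\operatorname{coker}M(f)$. It therefore vanishes for $M\in\overline{\mathcal T}$. So $N$, as an $A$-module, is a directed union of modules in $\mathcal F$.

Since $g$ is adapted, $N(g)$ is injective. Localizing to $\Omega$ gives $\operatorname{Hom}_{A\otimes\Omega}(\operatorname{coker}g,\ker\nu f)=0$. This space is dual to $E(f,g)$.

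The final assertions follow because the vanishing of $E$ is an open condition defined over $k$. ∎

**Lemma 7.** If all $D_i$ are commutative, then some $f_l$ is adapted.

*Proof.* For each $D_i\ne k$, choose $x_i\in D_i\setminus k$, a finite basis of $D_i$ over $k(x_i)$, and a frame $L_i'\subseteq L_i$ for all these elements. Let $d$ bound the dimensions of the modules $L_i/L_i'$. Let $\mathcal S$ be the Serre subcategory of $\mathcal W$ generated by the stable modules of dimension at most $d$.

Write $x_i=a_1a_0^{-1}$. For every $\lambda\in k$, the map $a_1-\lambda a_0$ is invertible in $\mathcal Q$. So it is a monomorphism with semistable cokernel of dimension at most $d$. Hence $(x_i-\lambda)^{-1}\in D_i^{\mathcal S}$. Thus $D_i^{\mathcal S}$ contains $k(x_i)$ and the chosen basis, and so equals $D_i$.

It follows that $\mathrm{Prin}\subseteq K_0(\mathcal S)$. By Lemma 1, only finitely many stable modules lie outside $\mathcal S$.

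The stable modules therefore have bounded dimension, and so are parametrized by a Noetherian space. By (S), the increasing open subsets $\{S:S\in\mathcal W_{f_{j!}}\}$ cover this space. Hence $\mathcal W_{f_l}=\mathcal W$ for divisible $l$.

Choose such an $l$ for which every $f_l^*\otimes L_i$ has cohomology only in degree $1$. Filtering by elementary objects gives the same property for every $Y\in\mathcal H$. Applying this to $\overline{\mathcal F}$ and $\mathcal T[-1]$, and using $\mathcal W_{f_l}=\mathcal W$, shows that $f_l$ is adapted. ∎

The next step removes the multiple $l$. Its argument is modelled on the description of the endo-submodules of an endofinite module as subgroups of finite definition [CB].

**Proposition 8.** Suppose all $D_j$ are commutative. For each $i$ there is an adapted presentation $g_i$ over $D_i$, of weight $\eta_i$, such that each $z\in D_i$ acts on $\omega_{g_i}(L_i)$ as the scalar $z$. Moreover, $D_i$ is $k$ or a rational function field $k(t_i)$.

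*Proof.* Take an adapted $f_l$. View $f_l^*$ as a module over the $2\times2$ triangular matrix algebra of $A$. It is finite-dimensional over $K_l$, so it is *endofinite*: it has finite length over its endomorphism ring.

By [CB, §4], an endofinite module is a direct sum of indecomposable endofinite modules, and each of these has a local endomorphism ring with nilpotent radical. Choose such a summand $G$ with $\omega_G(L_i)\ne0$. It is adapted. Let $\Gamma$ be its ring of chain endomorphisms, and put $\Delta=\Gamma/\operatorname{rad}\Gamma$.

*Step 1: for $Y\in\mathcal H$ and $u\in\omega_G(Y)$, there is a subobject $Y'\subseteq Y$ with $\Gamma u=\omega_G(Y')$.*

Write $G$ as a directed union of subcomplexes $G_\kappa$ with finitely generated projective terms. After passing to a cofinal set, lift $u$ to compatible classes $u_\kappa\in H^1(G_\kappa\otimes Y)$.

The $\Gamma$-module $B_\kappa$ of chain maps $G_\kappa\to G$ has finite length, and $\Gamma=\varprojlim B_\kappa$. The images $N_\kappa$ of the maps
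$$B_\kappa\to\omega_G(Y),\qquad\varphi\mapsto\varphi_*u_\kappa,$$
decrease with $\kappa$, so they are eventually constant. Inverse limits are exact on directed systems of finite-length modules [J, §7]. Hence $\Gamma u=N_\kappa$ for large $\kappa$.

Put $Z=\operatorname{Hom}_{A^{op}}(G_\kappa,A)[-1]$. The class $u_\kappa$ is a morphism $Z\to Y$, and $H^1(G\otimes Z)$ is $B_\kappa$ modulo homotopy. So $N_\kappa$ is the image of $H^1(G\otimes Z)\to H^1(G\otimes Y)$.

Since $G\otimes-$ sends $\mathcal H$ to complexes with cohomology only in degree $1$, we have $H^1(G\otimes Z)=\omega_G(H^0_{\mathcal H}Z)$, naturally in $Z$. Take $Y'$ to be the image of $H^0_{\mathcal H}Z\to Y$.

*Step 2: $\Delta\cong D_i$, and $\omega_G(L_j)$ has dimension $\delta_{ij}$ over $\Delta$.*

By Step 1, each nonzero $\omega_G(L_j)$ is a simple $\Gamma$-module, hence isomorphic to $\Delta$. Let $\varphi:\omega_G(L_i)\to\omega_G(L_j)$ be any $\Gamma$-isomorphism. Its graph is cyclic, so it equals $\omega_G(Y')$ for some $Y'\subseteq L_i\oplus L_j$.

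In $\mathcal Q$, this subobject is proper, nonzero, and different from both summands. So it is the graph of an isomorphism $L_i\to L_j$. Thus $j=i$ and $\varphi$ comes from $D_i$.

This proves $D_i\cong\operatorname{End}_\Gamma(\Delta)=\Delta^{op}$. As $D_i$ is commutative, we can identify $\Delta$ with $D_i$ through their actions on $\omega_G(L_i)$.

*Step 3: construction of $g_i$.*

By Corollary 5, $D_i\otimes_kD_i$ is a field or a Dedekind domain. So $D_i$ has projective dimension at most one as a bimodule, and $HH^2(D_i,-)=0$. Since $\operatorname{rad}\Gamma$ is nilpotent, the map $\Gamma\to D_i$ has a $k$-algebra section.

This makes $G$ a complex of right $A\otimes D_i$-modules, finite-dimensional over $D_i$. Its terms are projective, because for each simple $A$-module $S$,
$$\operatorname{Tor}_1^{A\otimes D_i}(G^e,S\otimes D_i)=\operatorname{Tor}_1^A(G^e,S)=0.$$
Finitely generated projective $A\otimes D_i$-modules are extended from $A$. Hence $G\cong g_i^*$ for a presentation $g_i$ over $D_i$. Its weight is $\eta_i$ by Step 2 and (4).

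*Step 4: rationality.*

By Lemma 6(a), the generic point $g$ of $\operatorname{Pres}(\eta_i)$ is adapted. By (4), $\omega_g(L_i)$ is one-dimensional over a purely transcendental extension of $k$. So $D_i$ embeds in that extension. If $D_i\ne k$, it is the function field of a unirational curve, and Lüroth's theorem applies. ∎

**Proposition 9.** Suppose all $D_i$ are commutative, and put $I=\{i:D_i\ne k\}$. Then the stable modules have the description in (II), with one family for each $i\in I$.

*Proof.* For $i\in I$, write $D_i=k(t_i)$ and choose a frame $a_0,a_1$ for $t_i$. Put
$$W_{i,\lambda}=\operatorname{coker}(a_1-\lambda a_0),\qquad W_{i,\infty}=\operatorname{coker}a_0.$$
The divisors $\operatorname{div}(t_i-\lambda)=[W_{i,\lambda}]-[W_{i,\infty}]$ generate $\mathrm{Prin}$.

For $j\in I$, spread out $g_j^*$ to a complex $G_j$ over a ring $R_j=k[t_j,h_j^{-1}]$. Choose $h_j$ so that the following hold for all $i\in I$:

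- $G_j\otimes W_{i,\infty}$ is acyclic;
- the cohomology of $G_j\otimes L_i$ is a free module of rank $\delta_{ij}$ in degree $1$.

For $W\in\mathcal W$, the differential of $G_j\otimes W$ is a square matrix with nonzero determinant. Hence
$$\Phi=\bigoplus_{j\in I}H^1(G_j\otimes-)$$
is an exact functor from $\mathcal W$ to finite-length modules over $\prod R_j$. Since $t_i$ acts on $\omega_{g_i}(L_i)$ as the scalar $t_i$,
$$\Phi(W_{i,\lambda})=R_i/(t_i-\lambda),\qquad\Phi(W_{i,\infty})=0.$$

So if $h_i(\lambda)\ne0$, exactly one stable factor $S_{i,\lambda}$ of $W_{i,\lambda}$ is not killed by $\Phi$, and it occurs once. The modules $S_{i,\lambda}$ have distinct images under $\Phi$, so they are pairwise non-isomorphic.

Let $\mathcal E$ be the set of all other stable modules. For $h_i(\lambda)\ne0$, the divisor of $t_i-\lambda$ is $[S_{i,\lambda}]$ plus a combination of elements of $\mathcal E$. The quotient of $K_0(\mathcal W)$ by these divisors is therefore free on $\mathcal E$. We have omitted only finitely many generators of $\mathrm{Prin}$, so this quotient is finitely generated by Lemma 1. Thus $\mathcal E$ is finite.

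It remains to fit the $S_{i,\lambda}$ into an algebraic family. Over $K=k(t)$, the cone of $a_1-ta_0$ lies in $\mathcal W_K$, as in Proposition 4. Take a Jordan–Hölder filtration of it in $\mathcal W_K$, and spread it out over a ring $k[t,h^{-1}]$ so that the factors are free. For almost all $\lambda$ it specializes to a filtration of $W_{i,\lambda}$. The factors have $\theta=0$, so they are semistable.

Since $S_{i,\lambda}$ occurs in $W_{i,\lambda}$, some factor $M_i$ has a generic fibre that is not isomorphic to $S\otimes K$ for any $S\in\mathcal E$. This generic fibre has no nonzero maps to or from these finitely many simple objects. Hence almost all fibres of $M_i$ have no nonzero maps to or from modules in $\mathcal E$.

Such a fibre must contain $S_{i,\lambda}$. The quotient has all its stable factors in $\mathcal E$, so it is zero. Enlarging $h_i$ completes the proof. ∎

## 6. The noncommutative case

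**Proposition 10.** If some $D=D_i$ is noncommutative, there is $\delta\geq1$ with $\mu_\theta(m\delta)\ge m(m+3)/2$ for all $m\ge1$.

*Proof.* Put $L=L_i$. Choose noncommuting $x,y\in D$ and a frame for them. Let $R\subseteq D$ be the subalgebra they generate.

*Step 1: a simple module with two independent eigenvalues.*

By Lemma 3, choose $l_0$ such that $f_{l_0}$ is good and the eigenvalues of $x(f_{l_0})$ are transcendental over $k$. Put $N=l_0\operatorname{rk}L$.

By Corollary 5, the standard polynomial $s_{2N}$ has a nonzero value $p$ on $R$. By (3), choose $l=ql_0$ with $p(f_l)$ invertible. Put $K=\overline{K_l}$, and let $V$ be a composition factor of the $R\otimes K$-module $\omega_{f_l}(L)\otimes_{K_l}K$. Since $p$ acts invertibly on $V$, Amitsur–Levitzki gives $\dim_KV>N$.

Let $g=g^{(1)}\oplus\dots\oplus g^{(q)}\in U_l$, where the $g^{(a)}$ are independent generic points of $\operatorname{Pres}(l_0\theta)$. The eigenvalues of $x(f_l)$ are integral over the local ring of $U_l$ at $g$. Extend the residue map of this ring to its integral closure in $K$. The extension carries the multiset of eigenvalues of $x(f_l)$ to the union of those of the $x(g^{(a)})$.

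Each $x(g^{(a)})$ has only $N$ eigenvalues, counted with multiplicity. So two eigenvalues of $x$ on $V$ specialize to eigenvalues of different blocks. These specializations are algebraically independent over $k$, because they are transcendental and algebraic over independent fields. Hence $x$ has two algebraically independent eigenvalues on $V$.

*Step 2: two independent scalars.*

Let $\bar R$ be the image of $R$ in $\operatorname{End}_KV$. By Burnside's theorem it spans $\operatorname{End}_KV$ over $K$. So $\bar R$ is a prime PI algebra, and its centre $Z$ consists of scalars.

By Posner–Rowen, the eigenvalues of $x$ on $V$ are algebraic over $\operatorname{Frac}Z$. By Step 1, there are therefore $z_1,z_2\in R$ that act on $V$ as algebraically independent scalars $\zeta_1,\zeta_2\in K$.

Since $R\subseteq D^{f_l}$, there is a frame $L'\subseteq L$ for $z_1,z_2$ for which $f_l$ is good. Use this frame from now on, and put $\delta=\dim(L/L')$.

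Spread out over a finitely generated subalgebra of $K$, and apply generic flatness. We obtain an irreducible affine variety $X$, a morphism $\pi:X\to U_l$, and a flat morphism
$$\zeta=(\zeta_1,\zeta_2):X\to\mathbb A^2.$$
They have the following property. For each $\xi\in X$, the operators $z_1(\pi\xi)$ and $z_2(\pi\xi)$ are simultaneously block triangular, and on one diagonal block they are the scalars $\zeta_1(\xi)$ and $\zeta_2(\xi)$.

For $W\in\mathcal W$, put $c_W(\xi)=\det W(\pi\xi)$. This is a regular function on $X$, defined up to a nonzero scalar.

*Step 3: stable modules detect plane curves.*

Fix $m$, and let $\mathbb P$ be the projective space of plane curves of degree $m$. It has dimension $m(m+3)/2$. For $\alpha\in M_m(k)^3$, consider the curve
$$C_\alpha:\ \det(\alpha_0+T_1\alpha_1+T_2\alpha_2)=0.$$
By Dixon's theorem, every smooth projective plane curve is defined by the determinant of a matrix of linear forms [B, Proposition 3.1]. So $\alpha\mapsto C_\alpha$ is a dominant rational map to $\mathbb P$.

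Fix $\xi_0\in X$. For general $\alpha$, the curve $C_\alpha$ is irreducible of degree $m$ and meets the open set $\zeta(X)$. Also $\sum\alpha_j\otimes z_j(\pi\xi_0)$ is invertible for general $\alpha$, since it is invertible for $\alpha=(1,0,0)$.

By Lemma 2, $W(\alpha)$ is then semistable of dimension $m\delta$, and $c_{W(\alpha)}\ne0$. By Lemma 2 and the block triangular form, $c_{W(\alpha)}$ vanishes on the nonempty hypersurface $\zeta^{-1}(C_\alpha)$.

The function $c_{W(\alpha)}$ is the product of the $c_S$ over the stable factors $S$ of $W(\alpha)$. So one of these factors satisfies the following condition with $C=C_\alpha$:
$$c_S\ne0\quad\text{and}\quad\dim\big(\zeta^{-1}(C)\cap\{c_S=0\}\big)=\dim X-1.\tag{5}$$

Let $\mathcal M$ be the disjoint union of the moduli spaces of stable modules of dimension at most $m\delta$. Let $\Xi\subseteq\mathbb P\times\mathcal M$ be the set of pairs $(C,S)$ satisfying (5), with $C$ reduced and irreducible. This set is constructible: condition (5) is constructible on the module varieties and invariant under isomorphism. We have just shown that $\Xi$ has dense image in $\mathbb P$.

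The projection $\Xi\to\mathcal M$ has finite fibres. Indeed, by flatness every component of $\zeta^{-1}(C)$ dominates $C$. So (5) forces $C$ to be the closure of the image of one of the finitely many components of $\{c_S=0\}$. Therefore
$$\mu_\theta(m\delta)=\dim\mathcal M\ge\dim\Xi\ge m(m+3)/2.\qquad∎$$

## 7. Proofs of Theorem B and Corollary C

**Tameness.** We show that the following are equivalent: $\theta$ is tame; all $D_i$ are commutative; all $\eta_i$ are tame.

If $\theta$ is tame, then $f_1$ is adapted by (S). Each $D_i$ then embeds in a matrix algebra over $K_1$. So it is PI, and it is commutative by Corollary 5.

If all $D_i$ are commutative, then all $\eta_i$ are tame by Proposition 8 and Lemma 6.

If all $\eta_i$ are tame, their generic presentations are adapted, by (S) for $\eta_i$ together with (2). Their direct sum with multiplicities $r_i$, over a common field, is adapted of weight $\theta$. So $\theta$ is tame by Lemma 6.

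**Rigidity.** If $\theta$ is rigid, (R) gives an adapted presentation of weight $\theta$ over $k$. Every $D_i$ then embeds in a matrix algebra over $k$, so $D_i=k$. In the same way, using (2) and (4), rigidity of $\eta_i$ implies $D_i=k$.

Conversely, suppose all $D_j$ are commutative. If $D_i=k$, then $g_i$ is defined over $k$, so $\eta_i$ is rigid by Lemma 6. If all $D_i$ equal $k$, the same argument applied to $\bigoplus g_i^{\oplus r_i}$ shows that $\theta$ is rigid.

Thus $\theta$ is rigid if and only if all $D_i=k$, if and only if all $\eta_i$ are rigid. For tame $\theta$, the non-rigid $\eta_i$ are exactly those with $D_i\neq k$.

**The three cases.** If $\theta$ is rigid, then $\mathrm{Prin}=0$. By Lemma 1 and (1), $K_0(\mathcal W)$ has rank $n-s$, which gives (I). If $\theta$ is tame and not rigid, Proposition 9 gives (II). If $\theta$ is wild, some $D_i$ is noncommutative, and Proposition 10 gives (III). This proves Theorem B. ∎

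**Proof of Corollary C.** Parts 1–3 follow at once from Theorem B.

For part 4 we use the criterion of Derksen–Fei [DF, Theorem 4.4]. A decomposition of $\theta$ is canonical exactly when its terms are generically indecomposable and $E$ vanishes generically between any two of them.

By Proposition 8 and Lemma 6, $E$ vanishes generically on $\operatorname{Pres}(\eta_i)\times\operatorname{Pres}(\eta_j)$ for all $i,j$. Every nonzero summand of the geometric generic point of $\operatorname{Pres}(\eta_i)$ is adapted and has nonzero weight. By (4), that weight lies in $\sum_j\mathbb N\eta_j$, so there is only one summand.

Hence $\theta=\bigoplus_i\eta_i^{\oplus r_i}$ is the canonical decomposition. The same argument applies to every positive multiple of $\theta$. By Theorem A, the TF class of $\theta$ is the open cone spanned by these summands. ∎
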